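\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\def\co{\colon\thinspace}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RK}{\mathcal R_{K\ge 0}}
\newcommand{\MK}{\mathcal M_{K\ge 0}}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\soul}{\mathbf{soul}}

\begin{document}

\title[Continuity of souls and rational homotopy]
{Continuity of souls and rational homotopy of spaces of nonnegatively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

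\begin{abstract}
We show that the space of complete metrics of nonnegative sectional curvature
has nonzero rational homotopy and homology groups in a set of degrees of positive
lower density for a large class of open manifolds. The class includes $L\times\R^k$ for every
closed nonnegatively curved $L$ of positive dimension and every $k\ge 3$.
We also settle the continuity problem for souls: the isometry class
of the soul can jump along a path of metrics, but on any open manifold it is continuous on each of
at most $2k$ strata, where $k$ is the codimension of the soul.
\end{abstract}
\maketitle

\section{Introduction}

A complete metric of nonnegative sectional curvature on an open connected manifold $V$
has a {\em soul}, a closed totally convex submanifold whose normal bundle
has total space diffeomorphic to $V$~\cite{CG}. The soul is built out of rays, and so it is sensitive
to changes of the metric near infinity. This is the basic difficulty in the study of
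$\RK(V)$, the space of all such metrics with the topology of smooth convergence on compact sets.
The usual remedy is to assume that $V$ is {\em indecomposable}, i.e., the
normal bundle of a soul has no nowhere zero section, so that souls cannot escape to infinity.
This rules out trivial bundles, as well as all bundles whose rank exceeds the dimension of the base.

Here we give a method that allows souls to escape. We say that a vector bundle of rank $k$
has {\em rationally trivial sphere bundle\,} if it is orientable, and its rational Euler class
(for even $k$) or its rational Pontryagin class $p_{(k-1)/2}$ (for odd $k$) vanishes.

\begin{thm}
\label{thm: main}
Let $V$ be the total space of a vector bundle of rank $k\ge 3$ with rationally trivial sphere bundle
over a closed connected manifold of positive dimension. Then for every path-component $R$ of $\RK(V)$
the sets
\[
\{i\ge 2\,:\,\pi_i(R)\otimes\Q\neq 0\}\qquad\text{and}\qquad\{i\,:\,H_i(R;\Q)\neq 0\}
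\]
are infinite, and in fact have positive lower density in $\mathbb N$.
\end{thm}

More information on the degrees is in Theorem~\ref{thm: technical}. There are no spin or
scalar curvature assumptions, and the result applies already to $S^1\times\R^3$ and $S^2\times\R^3$.

\begin{cor}
\label{cor: examples}
Let $L$ be a closed connected manifold of $K\ge 0$ with $\dim L>0$.
The space $\RK(V)$ is nonempty, and each of its path-components has infinitely many nonzero
rational homotopy and homology groups, if $V$ is the total space of
\begin{itemize}
\item[(1)] a trivial bundle of rank $\ge 3$ over $L$,
\item[(2)] a vector bundle of rank $\ge 3$ over $S^2$, $S^3$, $S^5$, or of rank $\ge 5$ over $S^4$,
\item[(3)] the tangent bundle of an orientable homogeneous space of a compact connected Lie group,
of dimension $\ge 3$ and zero Euler characteristic,
\item[(4)] an orientable vector bundle over $L$ of rank $>\max\{2,\dim L\}$ that carries a complete metric of $K\ge 0$,
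\item[(5)] the sum of a trivial $\R^2$-bundle and an orientable vector bundle of positive rank over $L$
that carries a complete metric of $K\ge 0$,
\item[(6)] the product of a bundle in \textup{(1)--(5)} with a closed connected manifold of $K\ge 0$.
\end{itemize}
\end{cor}

The geometric part of the proof explains how souls depend on the metric.
Let $\MK(V)=\RK(V)/\Diff V$. Any two souls of a given metric are isometric, so there is a map
\[
\soul\co \MK(V)\to\coprod_S\MK(S),
\]
where $S$ ranges over the diffeomorphism types of souls. Belegradek and
Gonz\'alez-\'Alvaro~\cite{BG} pose the problem of deciding whether this map is continuous, as it is for
indecomposable $V$~\cite{BFK} and for souls of codimension one~\cite{BKS}.
The answer is negative, but the failure of continuity has bounded depth.

\begin{thm}
\label{thm: soul}
\textup{(a)} If a closed connected manifold $L$ has a metric of $K\ge 0$ with a nonzero Killing field,
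then $\soul$ is discontinuous for $V=L\times\R^k$ and every $k\ge 2$.

\textup{(b)} For any open connected $V$ with a soul of codimension $k$ there is an upper semicontinuous function
$\kappa\co\MK(V)\to\{1,\dots,2k\}$ such that $\soul$ is continuous on each level set of $\kappa$.
\end{thm}

The number $\kappa$ is the size of a largest collection of rays whose pairwise angles at infinity
are at least $\pi/2$. When souls run off to infinity, they leave behind one more such ray.

Here is an outline of the proof of Theorem~\ref{thm: main}. A {\em core\,} of $V$ is a compact
codimension zero submanifold $C$ such that $V\setminus\Int C$ is diffeomorphic to $\p C\times[0,\infty)$.
Suppose that a bundle with fiber $V$ has a fiberwise complete metric of $K\ge 0$.
Near each level set of $\kappa$ in the base one can choose cores in the fibers continuously.
Hence any product of $2k$ cohomology classes, each of which obstructs a continuous choice of cores, is zero.
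We construct such obstructions in arbitrarily high degrees by knotting the zero section in
families, and detect them by linking numbers of Seifert surfaces.
The knotting takes place over a small disk in the zero section, so it can be done over $2k$ disjoint disks independently.
The result is a bundle over a product of $2k$ spheres for which the product of the obstructions is
nonzero. It has no fiberwise metric of $K\ge 0$, and this forces the space of metrics to have rational
homotopy and homology in high degrees.

We now compare this with earlier work. Path-components of $\MK(V)$ are studied in~\cite{KPT, BKS, BG}.
Belegradek, Farrell and Kapovitch~\cite{BFK} found nonzero rational homotopy groups of $\RK(V)$
for some indecomposable $V$ of large dimension, see also~\cite{BFJ}. The idea of
passing from metrics to cores is theirs. Their classes lie in the stable range of
pseudoisotopy theory, and hence in finitely many degrees for each $V$. Finitely many rational classes
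in moduli spaces are obtained in~\cite{TW} when the soul has a torus factor.
Our starting point was Belegradek's paper~\cite{Bel}, which is concerned with elements of order two in infinitely many degrees
for certain spin manifolds that are indecomposable or have a soul of codimension one, cf.\ Remark~\ref{rmk: disk}.
To our knowledge, rational homotopy in infinitely many degrees was not known for any $V$, and
no nontrivial higher homotopy group of $\RK(L\times\R^k)$ was known for a simply-connected $L$ and $k\ge 3$.
We do not decide whether the diffeomorphism type of the soul is locally constant.

The cohomology classes in Section~\ref{sec: linking} are modeled on the one-loop invariants of long knots
of Bott and Cattaneo--Rossi~\cite{CR}, and our families of knots are analogs of the wheel-like
cycles of Sakai and Watanabe~\cite{SW}. In codimension two Leturcq~\cite{Let} expressed
these invariants through Seifert matrices. We need a version for bundles of h-cobordisms, and we develop it from scratch.

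{\bf Convention:} spaces of metrics, diffeomorphisms, embeddings and compact submanifolds carry the
$C^\infty$ compact-open topology. Cohomology has real coefficients unless stated otherwise.

{\bf Structure of the paper.}
Section~\ref{sec: linking} is purely topological and produces the knotted families of cores.
Section~\ref{sec: rays} proves Theorem~\ref{thm: soul} and extracts cores from metrics.
Theorem~\ref{thm: main} and Corollary~\ref{cor: examples} are deduced in Section~\ref{sec: main}.

\section{Linking numbers detect families of cores}
\label{sec: linking}

In this section $V$ is the total space of a Euclidean vector bundle $\nu$ over $S$ as in Theorem~\ref{thm: main}. Set
\[
d=\dim S\ge 1,\qquad q=k-1\ge 2,\qquad n=\dim V=d+q+1 .
\]
Let $D_r$ be the disk bundle of radius $r$, let $\Sigma=\p D_1$, and identify $V\setminus S$ with $\Sigma\times(0,\infty)$.
Let $\X$ be the space of cores of $V$. It is open in the space of compact codimension zero submanifolds,
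because nearby submanifolds are ambiently isotopic.
For a smoothly embedded closed $d$-disk $Q\subset S$ let $G_Q$ be the group of diffeomorphisms of $V$ that
fix every point lying over $S\setminus Q$. Given a map $\phi\co Y\to\Diff V$ and a core $C$, or a family of cores $C\co Y\to\X$,
we write $\phi C$ for the family $y\mapsto\phi_y(C_y)$.

An integer $m\ge 4$ is {\em admissible\,} if
\begin{equation}
\label{eq: admissible}
m\equiv n+1\ (\mathrm{mod}\ 2)\ \text{ for even }k,\qquad
m\equiv 2n+1\ (\mathrm{mod}\ 4)\ \text{ for odd }k.
\end{equation}
The goal of the section is the following.

\begin{thm}
\label{thm: knots}
There are classes $I_m\in H^{m(k-2)}(\X)$, $m\ge 2$, with the following property. For every admissible $m$ and every disk $Q$
there is a based map $\psi\co S^{m(k-2)}\to G_Q$ such that
\begin{itemize}
\item[(i)] $(\psi D_1)^*I_m\neq 0$,
\item[(ii)] for every $l\ge 2$ the map $S^{m(k-2)}\times\X\to\X$ given by $(s,C)\mapsto\psi_s(C)$ pulls $I_l$ back to
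$(\psi D_1)^*I_l\times 1+1\times I_l$.
\end{itemize}
\end{thm}

The assumption on the characteristic classes of $\nu$ is used only through the next lemma.

\begin{lem}
\label{lem: f0}
There is a smooth map $f_0\co\Sigma\to S^q$ of nonzero degree on the fibers of $\Sigma\to S$.
\end{lem}
\begin{proof}
If $k$ is even, the Gysin sequence gives a class in $H^q(\Sigma;\Q)$ that is nonzero on the fiber, that is, a map to
the rational sphere $S^q_\Q=K(\Q,q)$. If $k$ is odd, the Euler class of the vertical tangent bundle of $\Sigma$ is nonzero
on the fiber, and its square is the pullback of $p_{q/2}(\nu)$, which is rationally zero. Since $S^q_\Q$ is now the homotopy fiber of the
squaring map $K(\Q,q)\to K(\Q,2q)$, this class again comes from a map to $S^q_\Q$.
The space $S^q_\Q$ is a mapping telescope of self-maps of $S^q$, and the image of the compact space $\Sigma$
lies in a finite stage.
\end{proof}

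We fix $f_0$ and extend it radially to $V\setminus S$.

Let $\W\to Y$ be a smooth bundle over a compact manifold, possibly with boundary, whose fiber $W$ is
a connected $n$-dimensional h-cobordism from $\p_0W$ to $\p_1W$. The two parts of the boundary are assumed
to form subbundles $\p_0\W$ and $\p_1\W$. Let $\W^m$ be the $m$-fold fiber product, let $\Delta\subset\W^2$ be the diagonal, and set
\[
A=\{(x,x')\in\W^2\,:\,x\in\p_0\W\ \text{ or }\ x'\in\p_1\W\}.
\]
A {\em linking form\,} is a closed $(n-1)$-form $\theta$ on $\W^2\setminus\Delta$ that vanishes near $A\setminus\Delta$ and has
integral $1$ when $x$ is a fixed interior point of a fiber and $x'$ runs over a small sphere around $x$.
If the fibers are not oriented, $\theta$ is twisted by the fiberwise orientations at $x'$.
We omit orientation twists from the notation.

\begin{lem}
\label{lem: linking form}
A linking form exists, and its class in $H^{n-1}(\W^2\setminus\Delta,A\setminus\Delta)$ is unique.
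\end{lem}
\begin{proof}
First let $Y$ be a point. The boundary of $W^2$ is the union of $A$ and
$A'=\p_1W\times W\cup W\times\p_0W$ along their common boundary, and $\Delta\cap A'=\p\Delta$. Since $W$ is an
h-cobordism, $H_*(W^2,A')=0$ for any local coefficients. Poincar\'e--Lefschetz duality and the sequence of a triple give
\[
H^i(W^2\setminus\Delta,A\setminus\Delta)\cong H_{2n-i}(W^2,A'\cup\Delta)\cong H_{2n-i-1}(\Delta,\p\Delta)\cong H^{i-n+1}(W).
\]
Thus the group vanishes for $i<n-1$, and for $i=n-1$ it is identified with $\R$ by integration over the small sphere.
The general case follows from the Serre spectral sequence.
\end{proof}

Choose $q$-forms $\omega_1,\dots,\omega_m$ of integral $1$ on $S^q$ that are supported in disjoint disks.
For a smooth map $f\co\W\to S^q$ consider the form
\[
\Theta=f^*\omega_1(x_1)\cdots f^*\omega_m(x_m)\ \theta(x_1,x_2)\,\theta(x_2,x_3)\cdots\theta(x_m,x_1).
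\]
The points $x_a$ are distinct on the support of the first $m$ factors, so $\Theta$ is a smooth closed form on
all of $\W^m$. It vanishes near the fiberwise boundary, because each $x_a$ occurs both as the first
and as the second argument of $\theta$. Integrating along the fiber we get a class
\[
I_m(\W,f)\in H^{m(q-1)}(Y).
\]
By Lemma~\ref{lem: linking form} and the Stokes formula it does not depend on $\theta$, or on the choice of $\omega_a$ within the given disks.
It commutes with pullbacks, so it depends only on the homotopy class of $f$. Since any two $m$-tuples of disjoint
disks in $S^q$ are ambiently isotopic, it does not depend on the disks either.
If $\W$ is a product and $f$ is independent of $y$, the class is pulled back from a point, and hence is zero.

\begin{lem}
\label{lem: additive}
If $\W$ is obtained by gluing bundles of h-cobordisms $\W'$, $\W''$ along $\p_1\W'=\p_0\W''$, then
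$I_m(\W,f)=I_m(\W',f)+I_m(\W'',f)$.
\end{lem}
\begin{proof}
Let $A^+$ be the union of $A$ and the fiber product $\W'\times_Y\W''$. By excision, the fiber of the pair
$(A^+\setminus\Delta,A\setminus\Delta)$ has the cohomology of
\[
\big((W'\times W'')\setminus\Delta,\ \p_0W'\times W''\cup W'\times\p_1W''\big).
\]
Here $\Delta$ meets $W'\times W''$ only in its boundary and away from the second space of the pair, so its removal does not change
the homotopy type, and the pair is acyclic.
Hence we can choose $\theta$ that vanishes near $A^+\setminus\Delta$. It restricts to linking forms for $\W'$ and $\W''$.
On the support of $\Theta$ the condition $x_a\in\W'$ implies $x_{a+1}\notin\W''$, where $a$ is taken mod $m$. So either all $x_a$ lie in $\W'$,
or all of them lie in $\W''$.
\end{proof}

If $C\subset\Int C'$ are cores, then $C'\setminus\Int C$ is an h-cobordism. Indeed, enlarging $C$ and then $C'$ along their collars gives
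cores $C\subset C'\subset C''\subset C'''$ such that the inclusions $V\setminus C''\to V\setminus C$ and $V\setminus C'''\to V\setminus C'$
are homotopy equivalences, and then so is $V\setminus C'\to V\setminus C$.

Given a smooth family of cores $C\co Y\to\X$, take $r$ large and let $\W$ have fibers $D_r\setminus\Int C_y$,
with $\p_1\W=Y\times\p D_r$. The map $f_0$ on $\p_1\W$ extends to $f\co\W\to S^q$, uniquely up to homotopy.
By Lemma~\ref{lem: additive} the class $I_m(\W,f)$ is independent of $r$. It is natural in $Y$, and hence homotopy invariant.
Every finite complex is homotopy equivalent to a compact manifold, and every family of cores can be smoothed. Since we work over a field,
these classes come from a unique $I_m\in H^{m(q-1)}(\X)$.

The group of continuous maps $\phi\co Y\to\Diff V$ acts on $Y\times V$ by homeomorphisms, and hence it acts on
the direct limit, as $r\to\infty$, of the sets of homotopy classes of maps $Y\times(V\setminus D_r)\to S^q$. We call $\phi$ {\em good\,} if it fixes the
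class of $(y,x)\mapsto f_0(x)$. Good maps form a subgroup, and they remain good after precomposing with any map $Y'\to Y$.

\begin{lem}
\label{lem: good}
If $\phi$ is good, then $(\phi C)^*I_m=(\phi D_1)^*I_m+C^*I_m$ for every $C\co Y\to\X$.
In particular, $\phi\mapsto(\phi D_1)^*I_m$ is a homomorphism on the group of good maps.
\end{lem}
\begin{proof}
Choose $r$, $r'$ with $C_y\subset\Int D_r$ and $\phi_y(D_r)\subset\Int D_{r'}$ for all $y$. After a small perturbation, $C$ and
$\phi\vert_{D_r}$ are smooth in $y$. The hypersurface $\phi_y(\p D_r)$ cuts $D_{r'}\setminus\Int\phi_y(C_y)$ into two h-cobordisms.
The outer one computes $(\phi D_r)^*I_m=(\phi D_1)^*I_m$. The inner one is identified by $\phi_y$ with $D_r\setminus\Int C_y$,
and it computes $C^*I_m$ because $f\circ\phi$ is homotopic to $f_0$ on $Y\times\p D_r$. Now apply Lemma~\ref{lem: additive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: knots}]
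By Lemma~\ref{lem: good} it suffices to find a good $\psi$ that satisfies (i).
We first construct a good map from $Y=(S^{q-1})^m$. Indices $i$ and $a$ are taken mod $m$.

{\bf Step 1: A Seifert surface for the zero section.}
Trivialize $\nu$ over $Q$, and identify the part of $V$ over a smaller concentric open disk with $\R^n=\R^d\times\R^k$.
Let $v_1,\dots,v_k$ be the coordinates on $\R^k$, and let $H=\R^d\times[0,\infty)\times\{0\}$.
Let $Z$ be the ambient connected sum of $H$ with $m$ standard copies of $S^1\times S^d$, formed
inside the half-space $v_1>0$ of $\R^d\times\R^2$. Then $\p Z=\R^d$, and the standard normal framing of $H$ extends over $Z$.
Let $\alpha_i\cong S^1$ and $\beta_i\cong S^d$ be the factors of the $i$th summand.
Let $H^t$, $Z^t$ be the images of $H$, $Z$ under the rotation by angle $t$ in the $(v_1,v_k)$-plane.
Since $k\ge 3$, for small $t$ the interiors of the manifolds $Z^t$ lie in disjoint open half-hyperplanes.

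{\bf Step 2: Swinging each handle around the next one.}
Pipe a parallel copy of $\beta_i$ in $Z$ to $\p Z$ along an arc. This gives disjoint neatly embedded $d$-disks $E_i\subset Z$
such that $E_i$ crosses $\alpha_i$ once and misses the other $2m-1$ spheres.
In the same way we get disjoint neatly embedded arcs in $Z$, the $i$th of which crosses $\beta_{i+1}$ once and misses the other $\beta_l$.
Prolong this arc slightly past $\p Z$ and thicken it in the $q$ directions normal to $Z$. The boundary
of the resulting $(q+1)$-disk is a $q$-sphere $\mu_i\subset\R^n\setminus Z$ with trivial normal bundle. It has linking
number $\pm1$ with $\beta_{i+1}$, and $0$ with the other $\beta_l$.

A thin neighborhood of $E_i$ in $\R^n$ is a box $D^{n-1}\times[0,1]$ that meets $Z$ in $E_i\times[0,1]$. Join the side of the box to a tubular
neighborhood of $\mu_i$ by a thin tube in $\R^n\setminus Z$. Since $Z$ and the $\mu_i$ have codimension $\ge 2$, this can be done so that
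the resulting domains $T_i$ are disjoint. Each $T_i$ can be identified with $T\times[0,1]$, where $T$ is a closed tubular
neighborhood of $S^q$ in $\R^{n-1}$, in such a way that $Z\cap T_i\subset O\times[0,1]$ for a small open ball $O$ centered at
a point $*\in S^q$, and $\alpha_i\cap T_i=\{*\}\times[0,1]$. Note that $T_i$ misses all $\beta_l$, and $\mu_i$ generates $H_q(T_i)$.

Let $\gamma\co S^{q-1}\times[0,1]\to S^q$ be a smooth map that equals $*$ near $S^{q-1}\times\{0,1\}$ and over the basepoint of $S^{q-1}$,
and induces a map of degree one on the suspension. Let $\mathcal O$ be the open set obtained from $V$ by removing
$(T\setminus O)\times[0,1]$ from each $T_i$. For $y=(y_1,\dots,y_m)\in Y$ define an embedding $e_y\co\mathcal O\to V$ by
\[
e_y(x,s)=(x+\gamma(y_i,s)-*,\ s)\qquad\text{for }(x,s)\in O\times[0,1]\subset T_i,
\]
and by the identity elsewhere. At the basepoint of $Y$ this is the inclusion.
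Choose $\e$ so small that $C=D_\e$ lies in $\mathcal O$, and $Z$ agrees with $H$ near $C$.

By the isotopy extension theorem, locally in $y$ the embeddings $e_y\vert_C$ extend to a continuous family in $G_Q$. Thus the extensions
form a principal bundle over $Y$ whose group consists of the elements of $G_Q$ that fix $C$ pointwise.
This group is contractible: conjugate by the fiberwise dilation by a factor that tends to infinity.
So there is a continuous map $\phi\co Y\to G_Q$ with $\phi_y\vert_C=e_y\vert_C$.
Let $\W$ be the bundle with fibers $D_r\setminus\Int e_y(C)$, where $r$ is so large that the above constructions take place in $\Int D_r$.

{\bf Step 3: Choosing the map to the sphere.}
Orient the target of $f_0$ so that its degree $\delta$ on the fibers over $Q$ is positive. Over $Q$ the map $f_0$ is homotopic to
the projection to the fiber followed by any given self-map of $S^q$ of degree $\delta$. Hence after a homotopy we may assume that the preimage $F_0\subset V\setminus S$
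of some regular value meets $\R^n$ in the interiors of $\delta$ half-spaces $H^t$ with their standard framings.
We take the angles $t$ nonzero, and so small that $Z^t\subset\mathcal O$ and the rotated spheres $\alpha_i$, $\beta_i$
meet the domains $T_l$ in the same pattern as before.

Replace each of these $H^t$ in $F_0$ with $Z^t$, and let $F$ be the part of the result in $D_r\setminus\Int C$. The submanifolds $e_y(F)$
form a framed submanifold of $\W$ diffeomorphic to $Y\times F$. Let $f\co\W\to S^q$ be its Pontryagin--Thom map.
Since $F$ agrees with $F_0$ near $\p D_r$ and $\p C$, both $f$ on $Y\times\p D_r$ and $f\circ\phi$ on $Y\times\p C$ are homotopic to $f_0$.
By the first property $f$ can be used to compute $(\phi C)^*I_m$, and can be extended beyond $D_r$ so that it equals $f_0$ near infinity.
Then $f\circ\phi$ is defined on $Y\times(V\setminus\Int C)$, and the second property shows that $\phi$ is good.

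Concentrate the forms $\omega_a$ at $m$ points near the regular value. Their preimages correspond to disjoint parallel copies $F_1,\dots,F_m$ of $F$, and we
arrange that inside $\R^n$ each $F_a$ again consists of $\delta$ manifolds $Z^t$ with small $t\neq0$.
Let $\theta_{ab}$ be the pullback of $\theta$ to $Y\times F_a\times F_b$ via $e_y\times e_y$. Then
\begin{equation}
\label{eq: trace}
\langle(\phi C)^*I_m,[Y]\rangle=\pm\int_{Y\times F_1\times\dots\times F_m}\theta_{12}\,\theta_{23}\cdots\theta_{m1}.
\end{equation}

{\bf Step 4: The Seifert matrix.}
The form $\theta_{ab}$ has a class in
\[
H^*(Y)\otimes H^*(F_a,\p_0F_a)\otimes H^*(F_b,\p_1F_b),
\]
and \eqref{eq: trace} depends only on these classes. The manifold $F_a$ is the interior connected sum of a product cobordism with $m\delta$
copies of $S^1\times S^d$. Hence the copies of $\alpha_i$ and $\beta_i$ form a basis of its homology relative to either end.
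The coefficients of $\theta_{ab}$ in the dual bases are the classes in $H^*(Y)$ obtained by integrating it over $\zeta\times\zeta'$,
where $\zeta\subset F_a$ and $\zeta'\subset F_b$ are among these spheres.

We claim that in computing the coefficients one may replace $\theta$ with the Gauss form $\theta_0$, the pullback of the normalized
volume form of $S^{n-1}$ under $(x'-x)/|x'-x|$. Let $\mathcal U\subset\W$ be the bundle with fibers $(\R^n\cap\Int D_r)\setminus e_y(C)$.
Its fibers are homotopy equivalent to $S^q$, and the class $\tau\in H^q(\mathcal U)$ dual to the family $e_y(Z)$ restricts to a generator on each of them.
The form $\theta-\theta_0$ on $\mathcal U^2\setminus\Delta$ has zero integral over the small spheres, so its class extends to $\mathcal U^2$.
By the Leray--Hirsch theorem the extension is a polynomial in $\tau(x)$, $\tau(x')$ with coefficients in $H^*(Y)$. Since $\zeta$, $\zeta'$ miss $Z$,
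its pullback to $Y\times\zeta\times\zeta'$ comes from $Y$, and integrates to zero over $\zeta\times\zeta'$. This proves the claim.

The copies of the spheres $\beta_l$ do not move with $y$, and those in $F_a$ and $F_b$ lie in disjoint convex sets. So all
coefficients of type $(\beta,\beta)$ vanish. A copy of $\alpha_i$ moves only with $y_i$. As $y_i$ varies it sweeps out a $q$-cycle, which differs
from the degenerate cycle $S^{q-1}\times\alpha_i\to\alpha_i$ by a cycle in $T_i$ homologous to $\pm\mu_i$. The degenerate cycle is null-homologous in $\alpha_i$ as $q\ge 2$.
So the coefficient of type $(\alpha_i,\beta_l)$ vanishes for $l\neq i+1$. For $l=i+1$ it is a generator $\xi_i\in H^{q-1}(Y)$
coming from the $i$th factor, the same for all copies of the two spheres.
The coefficients of type $(\beta,\alpha)$ are determined by the symmetry $\theta_0(x',x)=(-1)^n\theta_0(x,x')$.

On each $F_a$ let $u_i$ and $w_i$ be the sums of the classes dual to the $\delta$ copies of $\alpha_i$ and $\beta_i$, respectively.
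They have degrees $1$ and $d$, and are supported in the summands $S^1\times S^d$. With suitable orientations $\int_{F_a}u_iw_i=\delta$, and the
product of two elements of the dual basis is zero unless they correspond to the two factors of one summand. Absorbing signs into $\xi_i$ we get
\[
[\theta_{ab}]=\lambda_{ab}+(-1)^n\lambda_{ba}+\big(\text{terms of type }(\alpha,\alpha)\big),\qquad
\lambda_{ab}=\sum_i\xi_i\,u_i(x_a)\,w_{i+1}(x_b).
\]

{\bf Step 5: Computing the trace.}
A monomial contributes to \eqref{eq: trace} only if it has one factor of type $\alpha$ and one of type $\beta$ at every $x_a$.
As there are no terms of type $(\beta,\beta)$, the terms of type $(\alpha,\alpha)$ cannot occur, and all the factors $\lambda$ must point in the same direction.
Thus the integral equals $J+(-1)^{nm}J'$, where
\[
J=\int\lambda_{12}\lambda_{23}\cdots\lambda_{m1},\qquad J'=\int\lambda_{21}\lambda_{32}\cdots\lambda_{1m}.
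\]
There are $m$ nonzero terms in $J$, and they give
\[
J=\pm\,\delta^m\sum_i\int_Y\xi_i\,\xi_{i+1}\cdots\xi_{i+m-1}.
\]
A cyclic shift multiplies the product by $(-1)^{(q-1)(m-1)}=(-1)^{k(m-1)}$, which is $1$ by \eqref{eq: admissible}. Hence $J=\pm\, m\delta^m\neq 0$.

In $J'$ relabel the variables by $a\mapsto m+1-a$. This changes the orientation by $(-1)^{(d+1)\binom m2}$, and turns the integrand into that of $J$ with the
first $m-1$ factors, each of degree $n-1$, in reverse order. So $(-1)^{nm}J'=(-1)^cJ$, where
\[
c=nm+(d+1)\tbinom m2+(n-1)\tbinom{m-1}2\equiv n+m+1+k\tbinom m2\pmod 2 .
\]
By \eqref{eq: admissible} the number $c$ is even. Therefore \eqref{eq: trace} equals $\pm\,2m\delta^m$, and $(\phi D_1)^*I_m=(\phi C)^*I_m\neq0$.

{\bf Step 6: From a product of spheres to a sphere.}
Let $\pi_i\co Y\to Y$ replace the $i$th coordinate with the basepoint. Set $\phi^0=\phi$ and
$\phi^i=\phi^{i-1}\cdot(\phi^{i-1}\circ\pi_i)^{-1}$, using the group operations of $G_Q$. These maps are good. Since $\pi_i^*$ kills the top cohomology of $Y$,
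Lemma~\ref{lem: good} gives $(\phi^mD_1)^*I_m=(\phi D_1)^*I_m$. The maps $\pi_i$ are commuting idempotents, so $\phi^m_y$ is the identity
whenever some $y_i$ is the basepoint. Thus $\phi^m$ descends to a based map $\psi$ on the smash product $S^j$, $j=m(q-1)$, and $\psi$ satisfies (i).

The obstruction to goodness of $\psi$ is the class of $f_0\circ\psi$, restricted to $\p D_r$ for large $r$, in $\pi_j(\mathrm{Map}(\Sigma,S^q),f_0)$.
As $m\ge 4$, we have $j\ge 2q$, so the groups $\pi_{j+i}(S^q)$, $i\ge0$, are finite. By induction over the cells of $\Sigma$, the obstruction has finite order.
Precomposing $\psi$ with a self-map of $S^j$ of a suitable positive degree makes it good and preserves (i).
\end{proof}

\begin{rmk}
\label{rmk: disk}
It is essential that the family $\psi$ has noncompact support, as otherwise it would fix a core. In particular, we cannot
use the subgroup $\Diff(D^n,\p)$ considered in the 2018 version of~\cite{Bel}. In fact, sliding the disk to infinity shows that the inclusion of this subgroup
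into $\Diff V$ is null-homotopic in the compact-open topology. No result of~\cite{Bel} is used in this paper.
\end{rmk}

\section{Counting rays at infinity}
\label{sec: rays}

In this section $V$ is any open connected manifold that admits a complete metric of $K\ge 0$, and $p\in V$ is a basepoint.
The codimension $k$ of a soul does not depend on the metric, as it is determined by the mod $2$ homology of $V$.

Segments and rays have unit speed. We use the following form of Toponogov's theorem: for two segments $\sigma$, $\tau$ that start
at one point, the Euclidean comparison angle at this point between $\sigma(s)$ and $\tau(t)$ is nonincreasing in $s$ and $t$,
and does not exceed the actual angle. Recall also that if $g_i\to g$ in $\RK(V)$, then by completeness of $g$ the
$g_i$-balls about $p$ of a given radius stay in a compact set, the distance functions converge uniformly on compact sets, and
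limits of $g_i$-segments are $g$-segments.

Two rays $\sigma$, $\tau$ from $p$ are {\em spread\,} if
\[
d(\sigma(s),\tau(t))^2\ge s^2+t^2\qquad\text{for all }s,t\ge 0,
\]
i.e., all their comparison angles are $\ge\pi/2$. Let $\kappa(g)$ be the largest number of pairwise spread $g$-rays from $p$.

\begin{lem}
\label{lem: kappa}
The number $\kappa(g)$ is independent of $p$, and $1\le\kappa(g)\le 2k$.
\end{lem}
\begin{proof}
Given pairwise spread rays $\sigma_a$ from $p$ and another point $p'$, join $p'$ to the points $\sigma_a(t)$ by segments. As $t\to\infty$,
the comparison angles at $p'$ between their endpoints have lower limit $\ge\pi/2$. By monotonicity the segments
subconverge to pairwise spread rays from $p'$. So we may take $p$ in a soul. Then all rays from $p$ are normal to the
soul~\cite[Theorem 5.1]{CG}, and $\R^k$ contains at most $2k$ unit vectors with pairwise nonpositive inner products.
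\end{proof}

In particular, $\kappa$ descends to $\MK(V)$. Consider the set
\[
K(g)=\{x\in V\,:\,d(x,\sigma(t))\ge t\ \text{ for all rays $\sigma$ from $p$ and all } t\ge0\}.
\]
By~\cite{CG} it is compact and totally convex, and it contains $p$ and the soul constructed from $p$.
It also contains every critical point $x$ of $d(p,\cdot)$ in the sense of~\cite{GS}. Indeed, a segment from $x$ to $\sigma(t)$ makes an
angle $\le\pi/2$ with some segment from $x$ to $p$, so $t^2\le d(x,\sigma(t))^2+d(x,p)^2$. Hence the nondecreasing function
$t-d(x,\sigma(t))$ has a nonpositive limit.

\begin{lem}
\label{lem: escape}
Suppose $g_i\to g$ in $\RK(V)$ and $\kappa(g_i)=l$ for all $i$. Then $\kappa(g)\ge l$, and if $\kappa(g)=l$, then
all the sets $K(g_i)$ lie in one compact set.
\end{lem}
\begin{proof}
Choose pairwise spread $g_i$-rays $\sigma_{1,i},\dots,\sigma_{l,i}$ from $p$. They subconverge to pairwise spread $g$-rays, so $\kappa(g)\ge l$.
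If the sets $K(g_i)$ lie in no compact set, then after passing to a subsequence there are $g_i$-segments $\tau_i$ from $p$ to
points of $K(g_i)$ whose lengths tend to infinity. By total convexity $\tau_i$ lies in $K(g_i)$, so
$d_{g_i}(\tau_i(s),\sigma_{a,i}(t))\ge t$. Thus the cosine of the comparison angle between these two points is at most $\frac{s}{2t}$.
Letting $t\to\infty$ and using monotonicity, we see that the comparison angle is $\ge\pi/2$ for all $s$ and $t$.
Hence $\tau_i,\sigma_{1,i},\dots,\sigma_{l,i}$ subconverge to $l+1$ pairwise spread $g$-rays.
\end{proof}

By Sharafutdinov~\cite{Sha}, there is a $1$-Lipschitz retraction of $(V,g)$ onto any soul, and it is homotopic to the identity.
The next observation is standard, cf.~\cite{KPT, BFK}.

\begin{lem}
\label{lem: isometric}
Let $S$ be a soul of $(V,g)$, and let $S'\subset V$ be a closed submanifold. If there is a surjection $F\co S\to S'$
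that is $1$-Lipschitz for the distance of $V$ and is homotopic in $V$ to the inclusion, then $S'$ is isometric to $S$.
\end{lem}
\begin{proof}
Let $P\co V\to S$ be the Sharafutdinov retraction. The map $P\circ F$ is homotopic to the identity of $S$, and hence is onto. A $1$-Lipschitz
surjection of a compact metric space to itself preserves distances. Therefore so does $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: soul}]
(b) Upper semicontinuity of $\kappa$ is contained in Lemma~\ref{lem: escape}. The level sets of $\kappa$ in $\RK(V)$ are locally closed and invariant, so
their images in $\MK(V)$ have the quotient topology. Thus it suffices to consider a sequence $g_i\to g$ with $\kappa(g_i)=\kappa(g)$, and
show that the isometry classes of the souls $S_i$ constructed from $p$ subconverge to that of a soul $S$ of $g$.

By Lemma~\ref{lem: escape} the $S_i$ stay in a compact set, so we may assume that they have a Hausdorff limit $S'$.
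Let $x_i\in S_i$ converge to $x$. By total convexity, in a ball about $x_i$ of a small radius independent of $i$ the submanifold $S_i$ is the image of a ball in
$T_{x_i}S_i$ under the exponential map of $g_i$. Hence $S'$ is a closed submanifold, $T_{x_i}S_i\to T_xS'$, and $S_i\to S'$ smoothly.
So the isometry classes of $(S_i,g_i)$ converge to that of $(S',g)$.
The Sharafutdinov retractions of $g_i$ restrict to homotopy equivalences $S\to S_i$, which are therefore onto. By the Arzel\`a--Ascoli theorem
they subconverge to a map $S\to S'$ as in Lemma~\ref{lem: isometric}.

(a) Let $X\neq 0$ be a Killing field of $(L,h)$. For $\e\in[0,1]$ consider the Killing field
$Y_\e=(1+\e v_1)\,\p_2-\e v_2\,\p_1$ of $\R^k$. Define $g_\e$ on $L\times\R^k$ by its dual metric
\[
g_\e^*=h^*+\p_1^2+\dots+\p_k^2+(X+Y_\e)^2 .
\]
This is a Cheeger deformation~\cite{Che}: the flow of $X+Y_\e$ gives a Riemannian submersion from the Riemannian product
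$L\times\R^k\times\R$ onto $(L\times\R^k,g_\e)$. So $g_\e$ is a continuous path of complete metrics of $K\ge0$.

If $\e>0$, then $Y_\e$ vanishes at $z=(-1/\e,0,\dots,0)$. The projection onto $L\times\{z\}$ commutes with the flow, and hence is $1$-Lipschitz
for $g_\e$. By Lemma~\ref{lem: isometric} the soul is isometric to $L\times\{z\}$, whose dual metric is $h^*+X^2$.
If $\e=0$, then
\[
\p_2^2+(X+\p_2)^2=\tfrac12X^2+2\left(\p_2+\tfrac12X\right)^2 .
\]
Moving each slice $L\times\{v\}$ by the flow of $X$ for time $-v_2/2$ identifies $g_0$ with the product of a flat $\R^k$ and the metric dual to $h^*+\frac12X^2$.
The volume of the metric dual to $h^*+cX^2$ is $\int_L(1+c|X|^2)^{-1/2}\,d\mathrm{vol}_h$. Thus the volume of the soul jumps at $\e=0$.
\end{proof}

Finally, we turn to families. Let $G$ be a topological group with a continuous homomorphism to the stabilizer of $p$ in $\Diff V$, and let $P\to B$
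be a principal $G$-bundle. A section of $P\times_G\RK(V)$ is a continuous family of metrics $g_b$ on the fibers $V_b$ of $P\times_GV$.
As before, $\X$ is the space of cores of $V$.

\begin{thm}
\label{thm: cover}
Suppose $B$ is metrizable and $P\times_G\RK(V)$ has a section on which $\kappa$ takes at most $N$ values.
Then $B$ is a union of $N$ open sets over each of which $P\times_G\X$ has a section.
\end{thm}
\begin{proof}
Let $B_l=\{b\,:\,\kappa(g_b)=l\}$. We construct a section over an open neighborhood $U$ of $B_l$, which we shrink as we go.
Let $\rho_b$ be the distance to the basepoint in $V_b$. By Lemma~\ref{lem: escape} the maximum of $\rho_b$ on $K(g_b)$ is locally bounded on $B_l$.
A partition of unity gives a continuous function $r\co U\to(0,\infty)$ that exceeds this maximum on $B_l$.
Thus for $b\in B_l$ the function $\rho_b$ has no critical points in $\{\rho_b\ge r(b)\}$. Set $A_b=\{r(b)\le\rho_b\le r(b)+2\}$.

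Call a tangent vector {\em outward\,} if it makes an obtuse angle with every segment from its footpoint to the basepoint.
For each $b\in B_l$ there is a smooth vector field on $V_b$ that is outward on $A_b$. In a local trivialization it keeps this property for all nearby $b\in B$.
The condition is convex, so a partition of unity on the base gives a continuous family of fields $X_b$, $b\in U$, that are outward on $A_b$.

For each $b\in B_l$ the Grove--Shiohama smoothing of $\rho_b$, see~\cite{GS, Gro}, is a smooth function $h_b$ such that
\[
|h_b-\rho_b|<1\ \text{ on }\{\rho_b\le r(b)+2\},\qquad X_bh_b>0\ \text{ on }A_b .
\]
These conditions are again open in $b$ and convex in $h_b$. So we get a continuous family $h_b$, $b\in U$, that satisfies them. Then
\[
C_b=\{\rho_b\le r(b)+2,\ \ h_b\le r(b)+1\}
\]
is a continuous family of compact codimension zero submanifolds, with $\p C_b$ a regular level of $h_b$ in the interior of $A_b$.

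For $b\in B_l$ extend $X_b$ from $A_b$ to a bounded outward field on $\{\rho_b\ge r(b)\}$. Along its trajectories $\rho_b$ increases at a rate
that is bounded away from zero on compact sets. So every trajectory starts on $\{\rho_b=r(b)\}$, crosses $\p C_b$ exactly once and transversally, and goes to infinity.
Hence $C_b$ is a core. Being a core is an open condition, so we can shrink $U$ to get the desired section.
\end{proof}

\section{Proof of main results}
\label{sec: main}

We return to the notation of Section~\ref{sec: linking}. The following is a quantitative form of Theorem~\ref{thm: main}.
Its proof uses the cup product bound for the Schwarz genus~\cite{Sch}.

\begin{thm}
\label{thm: technical}
Let $V$ be as in Theorem~\ref{thm: main}. Let $R\subset\RK(V)$ be a nonempty path-connected subspace that is invariant under the identity path-component of $\Diff V$,
and on which $\kappa$ takes at most $N$ values. Let $m_1<\dots<m_N\le 2m_1$ be admissible, and for $I\subset\{1,\dots,N\}$ set
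\[
d_I=\sum_{a\in I}\big(m_a(k-2)+1\big).
\]
Then there are nonempty subsets $I$, $I'$ with $\pi_{d_I-1}(R)\otimes\Q\neq0$ and $H_{d_{I'}-1}(R;\Q)\neq0$.
\end{thm}

\begin{proof}
{\bf Step 1: A bundle over a product of spheres.}
Set $j_a=m_a(k-2)$. Choose disjoint disks $Q_1,\dots,Q_N$ in $S$, and a basepoint $p\in S$ outside of them. Let $\psi_a\co S^{j_a}\to G_{Q_a}$ be given by
Theorem~\ref{thm: knots}. The groups $G_{Q_a}$ commute and fix $p$. So the product $G$ of their identity path-components acts on $(V,p)$, $\X$ and $R$.
Let $P$ be the principal $G$-bundle over
\[
B=S^{j_1+1}\times\dots\times S^{j_N+1}
\]
that is the product of the bundles with clutching maps $\psi_a$. Let $x_a\in H^{j_a+1}(B)$ be the generator coming from the $a$th factor.

{\bf Step 2: Each $x_a$ pulls back to zero in $\mathcal E=P\times_G\X$.}
Let $\mathcal E'$ be the part of $\mathcal E$ over the wedge of the $N$ spheres. It is obtained from the fiber $\X$ by attaching the spaces
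$D^{j_b+1}\times\X$ along the maps $(s,C)\mapsto\psi_b(s)(C)$. By Theorem~\ref{thm: knots}(ii) the connecting homomorphism
\[
H^{j_a}(\X)\to H^{j_a+1}(\mathcal E',\X)=\bigoplus_b\,x_b\otimes H^{j_a-j_b}(\X)
\]
sends $I_{m_a}$ to $\pm\langle(\psi_aD_1)^*I_{m_a},[S^{j_a}]\rangle\, x_a\otimes1$; the terms with $b\neq a$ vanish because $j_b\neq j_a$.
The coefficient is nonzero by Theorem~\ref{thm: knots}(i). Hence $x_a$ pulls back to zero in $\mathcal E'$.
The cells of $B$ outside the wedge have dimension at least $2j_1+2>j_a+1$. Therefore $H^{j_a+1}(\mathcal E)\to H^{j_a+1}(\mathcal E')$ is injective.

{\bf Step 3: The obstruction to a fiberwise metric.}
Let $B'$ be metrizable, and suppose that a map $\beta\co B'\to B$ lifts to $P\times_GR$. By Theorem~\ref{thm: cover} there is an open cover $U_1,\dots,U_N$ of $B'$
such that each $\beta\vert_{U_a}$ lifts to $\mathcal E$. By Step 2 the class $\beta^*x_a$ comes from $H^*(B',U_a)$. Hence
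\begin{equation}
\label{eq: vanish}
\beta^*(x_1\cdots x_N)=0 .
\end{equation}

{\bf Step 4: Homotopy and homology.}
Suppose that $\pi_{d_I-1}(R)$ is torsion for all nonempty $I$. The space $B$ is simply-connected and has one cell of dimension $d_I$ for each $I$.
Let $\beta_t\co B\to B$ be a product of based maps of degree $t\ge1$. If $\beta_t$ has been lifted to $P\times_GR$ over the $(i-1)$-skeleton,
then the obstruction to extending the lift is a cellular $i$-cochain with values in $\pi_{i-1}(R)$, and so it has finite order $s$. Precomposing with $\beta_s$ multiplies
its value on the cell $I$ by $s^{|I|}$, and hence kills it. By induction some $\beta_t$ lifts over all of $B$. As $\beta_t$ has nonzero degree, this contradicts \eqref{eq: vanish}.

Next apply \eqref{eq: vanish} to the projection $P\times_GR\to B$. In its Serre spectral sequence the top class of $B$ must be hit by a differential.
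The source of the differential is a subquotient of $H^{\dim B-d_{I'}}(B)\otimes H^{d_{I'}-1}(R)$ for some nonempty $I'$. Thus $H_{d_{I'}-1}(R;\Q)\neq0$.
\end{proof}

\begin{rmk}
If a metric on $V$ has a cylindrical end, as in~\cite{Bel}, then any two rays from $p$ stay at a bounded distance, and $\kappa=1$. So Theorem~\ref{thm: technical}
applies with $N=1$ to every path-component $R$ of the space of such metrics in $\RK(V)$, and gives $\pi_{m(k-2)}(R)\otimes\Q\neq0$ for all admissible $m$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Lemma~\ref{lem: kappa}, Theorem~\ref{thm: technical} applies to $R$ with $N=2k$.
For every large admissible $m$ take $m_a=m+4(a-1)$. In each of the two sets of degrees this gives an element $i(m)$ such that
$|i(m)-l(k-2)m|\le c$ for some $l\in\{1,\dots,2k\}$, where $c$ depends only on $k$.
Thus $i(m)$ grows at most linearly, and takes each value a bounded number of times. Since the admissible integers form
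an arithmetic progression, the set of values has positive lower density.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: examples}]
Complete metrics of $K\ge0$ exist in (2) by Grove and Ziller~\cite{GZ}, and in (3) because the tangent bundle of $G/H$ is the
quotient of $G\times\R^k$ by a free isometric action of $H$. In the remaining cases they exist by assumption or by taking products.

All the bundles are orientable and have rank $k\ge3$. The relevant characteristic class has degree $k$ if $k$ is even, and $2k-2$ if $k$ is odd.
It lies in a zero group in (2) and (4), and also in (3) for odd $k$. In (3) for even $k$ it is given by the Euler characteristic. In (1) and (5) it
vanishes because the bundle has two linearly independent sections, and (6) follows by naturality. So Theorem~\ref{thm: main} applies.
\end{proof}

\end{document}
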